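\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\p{\partial}
\def\supp{\operatorname{supp}}
\def\Ran{\operatorname{Ran}}

\begin{document}

\title[Inverse scattering without boundary control]{Inverse scattering on manifolds with asymptotically cylindrical ends without boundary control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isozaki, Kurylev and Lassas proved that a Riemannian manifold with asymptotically cylindrical ends, with or without boundary, is determined by the scattering matrix of one exactly cylindrical end. We give a short proof of their theorem which uses neither the limiting absorption principle, nor the boundary control method, nor Tataru's unique continuation theorem. It rests on one elementary Carleman estimate for the heat equation and on dilations in normal coordinates.
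\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with inverse scattering on a smooth connected Riemannian manifold $(\Omega,G)$ of dimension $n\ge2$, with smooth or empty boundary, of the form
\begin{equation}\label{Omega}
\Omega=\mathcal K\cup\Omega_1\cup\dots\cup\Omega_N .
\end{equation}
Here $\mathcal K$ is open and relatively compact. Each end $\Omega_i$ is identified with $M_i\times(0,\infty)$, where $(M_i,h_i)$ is a compact Riemannian manifold, and in product coordinates $(x,y)$ on $\Omega_i$
\begin{equation}\label{decay}
\big|\p^\alpha\big(G-(dy)^2-h_i\big)\big|\le C_\alpha(1+y)^{-1-\epsilon_0}\quad\text{for all }\alpha,
\end{equation}
with $\epsilon_0>0$. In particular, $\Omega$ is complete as a metric space. Let $H=-\Delta_G$, with the Neumann or the Dirichlet condition if $\p\Omega\ne\emptyset$.

Let $H_0=-\p_y^2-\Delta_{h_1}$ be the corresponding operator on the half-cylinder $\Omega_1$, and let $\chi_1$ be a cut-off function on $\Omega_1$ which is $0$ for small $y$ and $1$ for large $y$. The wave operators of the first end are the isometries
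\begin{equation}\label{wave}
W_\pm=\mathop{\text{s-lim}}_{t\to\pm\infty}e^{it\sqrt H}\chi_1e^{-it\sqrt{H_0}}:\ L^2(\Omega_1)\to L^2(\Omega).
\end{equation}
The operator $S_{11}=W_+^*W_-$ commutes with $H_0$. Its fibres $\widehat S_{11}(\lambda)$ in the spectral representation of $H_0$ form the $(1,1)$ entry of the scattering matrix. We shall prove the following result of Isozaki, Kurylev and Lassas \cite[Theorem 1.1]{IKL}.

\begin{theorem}\label{main}
Let $(\Omega^{(j)},G^{(j)})$, $j=1,2$, satisfy \eqref{Omega} and \eqref{decay}, with $N_j$ ends. Suppose that they have a common first end $\Omega_1$, on which
$$
G^{(1)}=G^{(2)}=(dy)^2+h_1 .
$$
If, for some $E'\in\R$, $\widehat S^{(1)}_{11}(\lambda)=\widehat S^{(2)}_{11}(\lambda)$ for almost every $\lambda>E'$, then there is a Riemannian isometry of $\Omega^{(1)}$ onto $\Omega^{(2)}$ which is the identity on $\Omega_1$.
\end{theorem}

In \cite{IKL}, $E'=\max_j\inf\sigma_{ess}(H^{(j)})$, and the equality is assumed off the thresholds and the eigenvalues. These form a countable set, so that statement is contained in Theorem \ref{main}.

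The proof in \cite{IKL} first establishes the limiting absorption principle and the eigenfunction expansion. It then continues the scattering amplitude analytically, and passes through exponentially growing eigenfunctions to a Neumann--Dirichlet map and to boundary spectral data. Finally it applies the boundary control (BC) method \cite{Be87,BK92,KKL01}. There Blagovestchenskii's identity and Tataru's theorem \cite{Ta95} yield boundary distance functions, from which the topology, the charts and the metric are recovered locally, and the data are transferred to a new boundary at every step. Later work replaced boundary data by data on an open set. See Isozaki--Lassas \cite{IL20} for the reduction from scattering, and Helin--Lassas--Oksanen--Saksala \cite{HLOS} for a non-iterative BC argument when there is no boundary. As far as we know, all earlier proofs rely on Tataru's theorem and on recovering points from families of distance functions. The BC method is also the tool of the recent papers \cite{CDIP,HL26,Yl26}.

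Our argument has three steps.
\begin{enumerate}
\item Whether $f$ vanishes on a geodesic ball can be read off from the decay of $e^{-sH}f$ near the centre as $s\to0$.
\item $S_{11}$ determines $e^{-sH}$ on $\Omega_1$. This gives a unitary operator $U$ with $UH^{(1)}=H^{(2)}U$ which is the identity on $\Omega_1$.
\item Suppose that $U$ is the identity near a point $p$. By (1), $U$ preserves supports in balls about $p$, so it commutes with functions of $r=d(p,\cdot)$. It therefore commutes with $[\Delta,r^2/4]$, which generates the dilations in normal coordinates. Since dilations shrink the ball into any neighbourhood of $p$, $U$ is the identity on the whole ball.
\end{enumerate}
Step (3) gives the diffeomorphism and the equality of the metrics at once, and takes the place of the BC reconstruction. Step (1) takes the place of Tataru's theorem. The proof of that theorem needs a Carleman estimate containing a non-local Fourier multiplier, followed by complex analysis (see \cite{LL23}), whereas an ordinary weight is enough here. Step (2) is derived directly from \eqref{wave}. Thus we take from scattering theory only the definition of $S_{11}$, which the statement of the theorem presupposes. The other tools are the spectral theorem, elliptic regularity, Sobolev interpolation and normal coordinates. Unlike the BC method, the argument is not meant as a reconstruction procedure.

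Several ingredients are borrowed. The use of analyticity in the energy to reach the closed channels is the key idea of \cite{IKL}, and Lemma \ref{cook} is a variant of Cook's method. Unitary copies of the Laplacian and the operators of multiplication by distance functions occur in Belishev's algebraic form of the BC method \cite{Be12,BD13}. For isometries obtained from intertwining operators see also \cite{ABE}. Matching points by the values of solutions and extending the match maximally is familiar from \cite{LTU,IKL,LLS}. Step (1) is a form of Varadhan's asymptotics \cite{Va67} for data of variable sign, and its easy half is the Davies--Gaffney estimate \cite{Da92}. For the other half we use the usual commutator computation with a Gaussian-type weight (cf.\ \cite{ESS,EKPV}), and a critical exponent argument modelled on Froese--Herbst \cite{FH82}. We have not met elsewhere the weight of Lemma \ref{weight}, which gives the sharp constant, or the use of dilations in Lemma \ref{local}.

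Steps (1), (2) and (3) occupy \S 2, \S 3 and \S 4, except that $U$ is constructed in \S 4. Sections 2 and 4 make no reference to scattering.

We use the following notation. The interior of $\Omega$ is $\Omega^\circ$, and $B(p,R)$ is the open metric ball. For $p\in\Omega^\circ$, $\rho(p)$ is the supremum of those $R$ for which $\exp_p$ maps $\{|\xi|<R\}$ diffeomorphically onto $B(p,R)\subset\Omega^\circ$. It has a positive lower bound on each compact subset of $\Omega^\circ$. Sobolev spaces are written $H^m(\cdot)$, and $H$ is the operator of the form $\int|\nabla u|^2dV$ on $H^1(\Omega)$ or $H^1_0(\Omega)$. Functions on a subset are extended by zero, and $1_A$ is the characteristic function of $A$.

\section{A-priori estimates in geodesic balls}

In this section $\Omega$ is any connected Riemannian manifold, with or without boundary. We fix $p\in\Omega^\circ$ and $0<R<\rho(p)$, and write $r=d(p,\cdot)$, $\Delta=\Delta_G$.

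\begin{theorem}\label{support}
A function $f\in L^2(\Omega)$ vanishes on $B(p,R)$ if and only if for every $T\in(0,R)$ there is a neighbourhood $\mathcal N$ of $p$ such that
\begin{equation}\label{gauss}
\|e^{-sH}f\|_{L^2(\mathcal N)}=O\big(e^{-T^2/(4s)}\big)\quad\text{as }s\to0 .
\end{equation}
\end{theorem}

\subsection{A Carleman estimate}
In the variable $\tau=1/(4s)$ the heat equation reads $Pv=0$, where
$$
P=4\p_\tau+\tau^{-2}\Delta .
$$
Fix $a\in(0,R)$, and let $\kappa$ be the maximum of the norm of the Hessian $\nabla^2r$ on $\{a\le r\le R\}$. We use weights $e^{\tau\phi(r)}$ for which
\begin{equation}\label{cond}
\phi'<0,\qquad\phi''>0,\qquad\phi'q'>(4+2\kappa|\phi'|)\,q,\qquad\text{where }q=(\phi')^2-4\phi .
\end{equation}
In the next lemma, norms and integrals are taken over $\Omega\times(1,\infty)$ with respect to $dV\,d\tau$.

\begin{lemma}\label{carleman}
Let $a<b\le R$, and let $\phi\in C^\infty([a,b])$ satisfy \eqref{cond}. There are $\delta_0,C>0$ and $\tau_0>1$ such that
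\begin{equation}\label{carl}
\|\tau^{-1/2}e^{\tau\phi(r)+\beta(\tau)}u\|\le C\|e^{\tau\phi(r)+\beta(\tau)}Pu\|
\end{equation}
for all $u\in C_0^\infty(\{a<r<b\}\times(\tau_0,\infty))$ and all smooth real $\beta$ with $|\beta'|,|\tau\beta''|\le\delta_0$.
\end{lemma}

\begin{proof}
We may take $u$ real. With $g=e^{\tau\phi+\beta}u$ we have $e^{\tau\phi+\beta}Pu=P_+g+P_-g$, where
$$
P_+=\tau^{-2}\Delta+q-4\beta',\qquad P_-=4\p_\tau-\tau^{-1}D,\qquad D=2\nabla\phi\cdot\nabla+(\Delta\phi).
$$
Note that $g\,Dg=\operatorname{div}(g^2\nabla\phi)$ and
$$
-2\int\Delta g\,Dg\,dV=\int\big(4\nabla^2\phi(\nabla g,\nabla g)-(\Delta^2\phi)g^2\big)dV .
$$
Integrating by parts also in $\tau$, we get
$$
2(P_+g,P_-g)=\iint\frac{4\nabla^2\phi(\nabla g,\nabla g)-8|\nabla g|^2}{\tau^3}
+\iint\Big(2\phi'q'+16\tau\beta''-\frac{\Delta^2\phi}{\tau^2}\Big)\frac{g^2}\tau .
$$
Put $m=8+4\kappa|\phi'|$. Since $\nabla^2\phi=\phi''dr\otimes dr+\phi'\nabla^2r\ge-\kappa|\phi'|G$, the first integral is at least
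$$
-\iint\frac{m|\nabla g|^2}{\tau^3}=(P_+g,\tau^{-1}mg)-\iint\Big(m(q-4\beta')+\frac{\Delta m}{2\tau^2}\Big)\frac{g^2}\tau .
$$
Moreover $\|P_+g\|^2+(P_+g,\tau^{-1}mg)\ge-\frac14\|\tau^{-1}mg\|^2$. Hence
$$
\|P_+g+P_-g\|^2\ge\iint\big(2\phi'q'-mq-C_1\delta_0-C_1\tau_0^{-1}\big)\frac{g^2}\tau ,
$$
with $C_1$ independent of $u,\beta,\delta_0,\tau_0$. By \eqref{cond}, $2\phi'q'-mq$ has a positive minimum on $[a,b]$. It remains to take $\delta_0$ small and $\tau_0$ large.
\end{proof}

\subsection{Choice of the weight}
The Gaussian exponent $(a+T-r)^2$ has $q=0$, so it just fails \eqref{cond}. We perturb it into a function which satisfies \eqref{cond} and changes sign.

\begin{lemma}\label{weight}
Let $a<T<R-a$. There are $b\in(T,R)$ and $\phi\in C^\infty([a,b])$ satisfying \eqref{cond}, with $\phi(a)=T^2$ and $\phi(T)>0>\phi(b)$.
\end{lemma}

\begin{proof}
Take $K>\kappa(2T+1)$ and $0<\eta<e^{-K}$. For $t\le0$ put
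$$
w(t)=T^2-\eta\int_t^0\exp(Ke^{2t'})\,dt',\qquad\Phi(t)=e^{4t}w(t),
$$
and denote $d/dt$ by a dot. Since $\eta\le\dot w<1$, $w$ has a single zero $t_0<0$. If $t_1<t_0$ is close to $t_0$, then
$$
0<\dot\Phi=e^{4t}(4w+\dot w)\le(2T+1)^2e^{4t}\quad\text{on }[t_1,0].
$$
Set $r(t)=a+\int_t^0\dot\Phi^{1/2}dt'$. As $\eta\to0$ we have $t_0\to-\infty$, and $r(t_0)\to a+T$ by dominated convergence. So we can fix $\eta$, and then $t_1$, such that $T<r(t_0)<b:=r(t_1)<R$.

Define $\phi$ by $\phi(r(t))=\Phi(t)$. Then $\phi(a)=T^2$, $\phi(T)>0>\phi(b)$, and $\phi'=-\dot\Phi^{1/2}=\dot r<0$. Therefore $q=\dot\Phi-4\Phi=e^{4t}\dot w>0$, and
$$
\phi'q'=\dot q=(4+2Ke^{2t})\,q>(4+2\kappa|\phi'|)\,q .
$$
Finally, $2(\phi')^2(\phi''-2)=\phi'q'>0$ gives $\phi''>0$.
\end{proof}

\subsection{Proof of Theorem \ref{support}}
Suppose that $f=0$ on $B(p,R)$. Let $v=e^{-sH}f$ and $\psi=k\max(R-r,0)$ with $k>0$. Since $\psi$ is bounded and $|\nabla\psi|\le k$,
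$$
\frac d{ds}\|e^\psi v\|_{L^2(\Omega)}^2=-2\operatorname{Re}\int\nabla v\cdot\nabla(e^{2\psi}\overline v)\,dV\le2k^2\|e^\psi v\|_{L^2(\Omega)}^2 .
$$
As $e^\psi f=f$, this gives $\|v\|_{L^2(B(p,R-T))}\le e^{k^2s-kT}\|f\|_{L^2(\Omega)}$. The choice $k=T/(2s)$ proves \eqref{gauss}.

Conversely, let $f\ne0$ satisfy \eqref{gauss} for all $T<R$. We fix $T\in(0,R)$ and show that $f=0$ on $B(p,T)$. Put $v(\tau)=e^{-H/(4\tau)}f$ for $\tau\ge1$. By the spectral theorem, $\nabla v=O(\tau^{1/2})$ and $\Delta^kv=O(\tau^k)$ in $L^2(\Omega)$. Choose $T_1\in(T,R)$, and then $a<\frac12\min(T,R-T)$ so small that $\|v\|_{L^2(B)}=O(e^{-T_1^2\tau})$ for $B=B(p,2a)$. Interior elliptic regularity gives $\|v\|_{H^{2k}(B)}=O(\tau^k)$. Interpolating with $k$ large, we obtain
\begin{equation}\label{inner}
\|v\|_{H^1(B)}\le C_k\|v\|_{L^2(B)}^{1-1/(2k)}\|v\|_{H^{2k}(B)}^{1/(2k)}=O(e^{-c\tau})\quad\text{for some }c>T^2 .
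\end{equation}

Take $\phi$ from Lemma \ref{weight}, and extend it continuously to $\R$ by constants. For $\sigma\ge0$ let
$$
\mu(\sigma)=\sup\big\{\delta\in\R\,;\ e^{\tau(\phi(r+\sigma)+\delta)}v\in L^2(\Omega\times(1,\infty))\big\}.
$$
This is finite, because $\phi$ is bounded and $v(\tau)\to f\ne0$ as $\tau\to\infty$. It is continuous in $\sigma$, because $\phi$ is Lipschitz. Also $\mu(b)=-\phi(b)>0$. We claim that $\mu$ has no zero. Granting this, we have $\mu(0)>0$. Since $\phi(r)>0$ on $B(p,T)$, it follows that $v\in L^2(B(p,T)\times(1,\infty))$. Hence the limit $f$ of $v(\tau)$ vanishes on $B(p,T)$.

To prove the claim, suppose that $\mu(\sigma)=0$, and write $\psi=\phi(r+\sigma)$. The set $\{r\ge2a,\ \psi\ge0\}$ is a compact, possibly empty, subset of the shell $\{a<r<b-\sigma\}$. Take a smooth $\chi$, compactly supported in the shell and equal to $1$ near this set, and put $Z=\supp(1-\chi)$. On $Z\setminus B$, $\psi$ has a negative upper bound. On $B$ we have $\psi\le T^2$ and \eqref{inner}. Therefore, for all small $\delta>0$,
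\begin{equation}\label{outside}
e^{\tau(\psi+\delta)}(|v|+|\nabla v|)\in L^2(Z\times(1,\infty)).
\end{equation}
If the shell is empty, then $Z=\Omega$, and this already contradicts $\mu(\sigma)=0$.

Otherwise Lemma \ref{carleman} applies to $\phi(\cdot+\sigma)$ on $[a,b-\sigma]$, and we take $\delta\le\delta_0$. Let $u=\zeta(\tau)\chi v$, where $\zeta$ is smooth, $\zeta=0$ for $\tau\le\tau_0+1$, and $\zeta=1$ for large $\tau$. Then $Pu=\tau^{-2}\zeta[\Delta,\chi]v+4\zeta'\chi v$, so that $e^{\tau(\psi+\delta)}Pu\in L^2$ by \eqref{outside}. For $L>0$ put
$$
\beta_L(\tau)=\delta\tau\,\frac{L-\tau}{L+\tau}=\delta\Big(2L-\tau-\frac{2L^2}{L+\tau}\Big).
$$
Then $|\beta_L'|,|\tau\beta_L''|\le\delta$ and $\beta_L\le\delta\min(\tau,2L-\tau)$. As $\mu(\sigma)=0$, we have $e^{\tau\psi+\beta_L}u\in L^2$. Apply \eqref{carl} to $\gamma(\tau/\ell)u$, where $\gamma\in C_0^\infty(\R)$ equals $1$ near $0$. The term containing $\gamma'$ is $O(1/\ell)$, so letting $\ell\to\infty$ we get
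$$
\|\tau^{-1/2}e^{\tau\psi+\beta_L}u\|\le C\|e^{\tau(\psi+\delta)}Pu\|<\infty ,
$$
with $C$ independent of $L$. Since $\beta_L\to\delta\tau$ as $L\to\infty$, Fatou's lemma gives $\tau^{-1/2}e^{\tau(\psi+\delta)}u\in L^2$. Together with \eqref{outside}, this yields $\mu(\sigma)\ge\delta$, a contradiction. \qed

\medskip
\noindent{\it Remark}. If \eqref{gauss} is replaced by the condition that $\cos(t\sqrt H)f=0$ on $\mathcal N$ for $|t|<T$, the resulting statement follows from finite propagation speed and Tataru's theorem. That version would serve equally well in \S 4. The sole purpose of this section is to make the proof independent of Tataru's theorem.

\section{From scattering data to interior data}

Let $e_1,e_2,\dots$ be an orthonormal basis of $L^2(M_1)$ with $-\Delta_{h_1}e_m=\lambda_me_m$, satisfying the boundary condition if $\p M_1\neq\emptyset$.

\subsection{Sources in the cylindrical end}
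Let $\Omega$ be either of the manifolds in Theorem \ref{main}.

\begin{lemma}\label{cook}
Let $f=f_0(y)e_m(x)$ with $f_0\in C_0^\infty((0,\infty))$, and let $\theta\in C_0^\infty((\sqrt{\lambda_m},\infty))$. There are $f_\pm\in\Ran1_{\supp\theta}(\sqrt{H_0})$, depending only on $f$, $\theta$ and $H_0$, such that
$$
\theta(\sqrt H)f=W_+f_++W_-f_- .
$$
\end{lemma}

\begin{proof}
For $\omega\in\supp\theta$ put $k=\sqrt{\omega^2-\lambda_m}$ and
$$
u_\omega(y)=-\int_0^y\frac{\sin k(y-y')}k f_0(y')\,dy',\qquad u(t)=e_m\int e^{-it\omega}\theta(\omega)u_\omega\,d\omega .
$$
Then $-u_\omega''-k^2u_\omega=f_0$, and $u_\omega=0$ near $y=0$. For $y$ larger than some $y_0$ we have $u_\omega=c_+e^{iky}+c_-e^{-iky}$, with $c_\pm$ smooth in $\omega$. Thus $u(t)$ is supported in $\Omega_1$ and decreases rapidly in $y$, together with its derivatives. It is therefore a smooth function of $t$ with values in $D(H)$, and
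$$
(\p_t^2+H)u=\widehat\theta(t)f,\qquad\widehat\theta(t)=\int e^{-it\omega}\theta(\omega)\,d\omega .
$$
Applying $e^{it\sqrt H}$ and integrating, we find
\begin{equation}\label{duhamel}
\Big[e^{it\sqrt H}(\p_t-i\sqrt H)u\Big]_{t=-\infty}^{t=\infty}=\int\widehat\theta(t)e^{it\sqrt H}f\,dt=2\pi\,\theta(\sqrt H)f .
\end{equation}
Both limits exist, since $\widehat\theta$ is integrable. To identify them, put
$$
v_\pm=e_m\int\theta(\omega)c_\pm(\omega)\big(e^{\pm iky}+\varepsilon e^{\mp iky}\big)d\omega\ \in\ \Ran1_{\supp\theta}(\sqrt{H_0}),
$$
where $\varepsilon=1$ or $-1$ according as $H_0$ has the Neumann or the Dirichlet condition at $y=0$. For $y>y_0$,
$$
u(t)-e^{-it\sqrt{H_0}}v_\pm=e_m\int\theta\,(c_\mp-\varepsilon c_\pm)\,e^{-i(t\omega\pm ky)}d\omega .
$$
Since $dk/d\omega\ge1$, integration by parts shows that this is $O((|t|+y)^{-2})$ for $\pm t>0$. For bounded $y$, both terms on the left tend to $0$ uniformly as $|t|\to\infty$. Hence $u(t)-\chi_1e^{-it\sqrt{H_0}}v_\pm\to0$ in $L^2$ as $t\to\pm\infty$, and the same argument applies to its $t$-derivative. By \eqref{wave},
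$$
e^{it\sqrt H}u\to W_\pm v_\pm,\qquad e^{it\sqrt H}\p_tu\to-iW_\pm\sqrt{H_0}\,v_\pm .
$$
The operator $\sqrt H$ is closed, and \eqref{wave} implies $\sqrt H\,W_\pm v_\pm=W_\pm\sqrt{H_0}\,v_\pm$. So the limits in \eqref{duhamel} are $-2iW_\pm\sqrt{H_0}\,v_\pm$, and we can take $f_\pm=\pm(\pi i)^{-1}\sqrt{H_0}\,v_\pm$.
\end{proof}

\subsection{Continuation to all energies}

\begin{lemma}\label{data}
Under the hypotheses of Theorem \ref{main},
\begin{equation}\label{heat}
(e^{-sH^{(1)}}f,g)=(e^{-sH^{(2)}}f,g),\qquad s\ge0,
\end{equation}
for all $f,g\in L^2(\Omega_1)$.
\end{lemma}

\begin{proof}
By linearity and density we may take $f=f_0(y)e_m$ and $g=g_0(y)e_l$ with $f_0,g_0\in C_0^\infty((0,\infty))$. We show that the finite measure
$$
\nu(I)=(1_I(H^{(1)})f,g)-(1_I(H^{(2)})f,g)
$$
is zero. Let $\Lambda=\max(E',\lambda_m,\lambda_l)$, and let $\theta\in C_0^\infty((\sqrt\Lambda,\infty))$ be real. By Lemma \ref{cook}, on either manifold,
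$$
(\theta(\sqrt H)^2f,g)=(f_+,g_+)+(f_-,g_-)+(S_{11}f_-,g_+)+(f_+,S_{11}g_-).
$$
By hypothesis $S_{11}^{(1)}=S_{11}^{(2)}$ on $\Ran1_{(E',\infty)}(H_0)$, so the right-hand side is the same for both manifolds. Hence $\nu=0$ on $(\Lambda,\infty)$, and
$$
Q_g(z)=\int\frac{d\nu(\lambda)}{\lambda-z}
$$
is holomorphic in $\C\setminus[0,\Lambda]$. The same is true with $\p_yg$ in place of $g$.

For $z\notin\R$, let $w(y)$ be the $e_l$-coefficient of $(H^{(1)}-z)^{-1}f-(H^{(2)}-z)^{-1}f$ on $\Omega_1$, so that $Q_g(z)=\int w\,\overline{g_0}\,dy$. The function $w$ is square integrable and solves $-w''=(z-\lambda_l)w$. Hence $w'=i\sqrt{z-\lambda_l}\,w$, where the root has positive imaginary part, and
$$
Q_{\p_yg}(z)=-i\sqrt{z-\lambda_l}\;Q_g(z).
$$
Both $Q_g$ and $Q_{\p_yg}$ are continuous across $(\Lambda,\infty)$, whereas the root changes sign there. Thus $Q_g$ vanishes on $(\Lambda,\infty)$, hence identically. Stieltjes inversion gives $\nu=0$.
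\end{proof}

\section{Dilation method for complete manifolds}

We now pass from \eqref{heat} to an isometry. When there is no boundary, the following theorem is a form of \cite[Theorem 2]{HLOS}.

\begin{theorem}\label{rigid}
Let $\Omega^{(1)}$, $\Omega^{(2)}$ be connected, metrically complete Riemannian manifolds of dimension $n\ge2$, with smooth or empty boundaries. Suppose that their interiors share a non-empty open set $\mathcal O$ on which the metrics agree, and that \eqref{heat} holds for all $f,g\in L^2(\mathcal O)$. Then the identity of $\mathcal O$ extends to an isometry of $\Omega^{(1)}$ onto $\Omega^{(2)}$.
\end{theorem}

\subsection{The intertwining operator}

\begin{lemma}\label{unitary}
There is a unitary $U:L^2(\Omega^{(1)})\to L^2(\Omega^{(2)})$ such that $UH^{(1)}=H^{(2)}U$, and $Uf=f$ for $f\in L^2(\mathcal O)$.
\end{lemma}

\begin{proof}
For finite sums with $s_i\ge0$ and $f_i\in L^2(\mathcal O)$, set
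$$
U\sum_ie^{-s_iH^{(1)}}f_i=\sum_ie^{-s_iH^{(2)}}f_i .
$$
By \eqref{heat} the two sums have the same norm. So $U$ is well defined and isometric, and it intertwines the semigroups. It remains to see that such sums are dense on either manifold $\Omega$.

Let $f$ be orthogonal to all of them, and let $Z$ be the largest open subset of $\Omega^\circ$ on which $e^{-sH}f$ vanishes for all $s\ge0$. Then $\mathcal O\subset Z$. If $p\in Z$, Theorem \ref{support}, applied to each $e^{-sH}f$, gives $B(p,\rho(p))\subset Z$. Hence $Z$ is also closed in the connected set $\Omega^\circ$. Thus $Z=\Omega^\circ$ and $f=0$.
\end{proof}

\begin{definition}
Let $F:V_1\to V_2$ be a Riemannian isometry between open subsets of the interiors of $\Omega^{(1)}$ and $\Omega^{(2)}$. We say that $F$ {\it represents} $U$ if
\begin{equation}\label{rep}
(Uf)\circ F=f\quad\text{on }V_1,\quad\text{for all }f\in L^2(\Omega^{(1)}).
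\end{equation}
\end{definition}

Taking adjoints, we see that \eqref{rep} is equivalent to
\begin{equation}\label{rep2}
U(g\circ F)=g\quad\text{for all }g\in C_0^\infty(V_2).
\end{equation}
In particular, the identity of $\mathcal O$ represents $U$. If $F$ represents $U$, then $F^{-1}$ represents $U^{-1}$.

\subsection{Continuation by dilations}

\begin{lemma}\label{local}
Let $F:V_1\to V_2$ represent $U$. Let $p_1\in V_1$, $p_2=F(p_1)$, and $0<R<\rho_0:=\min(\rho(p_1),\rho(p_2))$. Then some isometry $B(p_1,R)\to B(p_2,R)$ represents $U$.
\end{lemma}

\begin{proof}
By \eqref{rep}, $(e^{-sH^{(2)}}Uf)\circ F=e^{-sH^{(1)}}f$ on $V_1$. So Theorem \ref{support} shows, for $0<t<\rho_0$, that $f$ vanishes on $B(p_1,t)$ if and only if $Uf$ vanishes on $B(p_2,t)$. As $U$ is unitary, this means that
$$
U\,1_{B(p_1,t)}=1_{B(p_2,t)}\,U .
$$
Take a real $\alpha\in C_0^\infty([0,\rho_0))$ with $\alpha(r)=r^2/4$ for $r\le R$, and put
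$$
\alpha_j=\alpha(d(p_j,\cdot))=-\int_0^{\rho_0}\alpha'(t)\,1_{B(p_j,t)}\,dt .
$$
These are smooth functions with compact support in the interior, and $U\alpha_1=\alpha_2U$. Consequently the antisymmetric operators
$$
A_j=\alpha_jH^{(j)}-H^{(j)}\alpha_j=2\nabla\alpha_j\cdot\nabla+(\Delta\alpha_j),
$$
defined on $D(H^{(j)})$, satisfy $UA_1=A_2U$.

Identify both balls with $\mathbb B=\{\xi\in\R^n\,;\,|\xi|<R\}$ by normal coordinates, using frames which correspond under $dF$. Then $F$ is the identity near $\xi=0$. Write the volume elements as $J_j\,d\xi$. By Gauss' lemma $2\nabla\alpha_j=\xi\cdot\p_\xi$ on $\mathbb B$, and therefore
$$
A_j=J_j^{-1/2}\Big(\xi\cdot\p_\xi+\frac n2\Big)J_j^{1/2}\quad\text{on }\mathbb B .
$$
For $f\in C_0^\infty(\mathbb B)$ and $t\ge0$, define a function on $\Omega^{(j)}$ by
$$
f_j(t)=J_j(\xi)^{-1/2}e^{nt/2}f(e^t\xi).
$$
Then $\p_tf_j=A_jf_j$. Hence $z(t)=Uf_1(t)-f_2(t)$ solves $\p_tz=A_2z$, and $\|z(t)\|$ is constant. For large $t$, the $f_j(t)$ are supported where $F$ is the identity and $J_1=J_2$, so $z(t)=0$ by \eqref{rep2}. Thus $z(0)=0$. Since $f$ is arbitrary, we have proved that
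$$
Uf=cf\quad\text{for all }f\in C_0^\infty(\mathbb B),\qquad c=(J_1/J_2)^{1/2}.
$$
The intertwining relation now reads $\Delta_{G^{(2)}}(cf)=c\,\Delta_{G^{(1)}}f$. Comparing the second order terms, we get $G^{(1)}=G^{(2)}$ on $\mathbb B$. Then $c=1$, and the identity of $\mathbb B$ is an isometry satisfying \eqref{rep2}.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
If $F$ and $\widetilde F$ represent $U$, then on their common domain $g\circ F=U^{-1}g=g\circ\widetilde F$ for every $g\in C_0^\infty(\Omega^{(2)})$, so that $F=\widetilde F$ there. The same applies to their inverses. Hence all the isometries representing $U$ are restrictions of a largest one, $F:V_1\to V_2$, which is the identity on $\mathcal O$.

Suppose that $V_1$ is not the whole interior of $\Omega^{(1)}$. Then there is a smooth path $\gamma$ in the interior with $\gamma([0,1))\subset V_1$ and $X=\gamma(1)\notin V_1$. The path $F\circ\gamma$ has finite length, so by completeness it converges to some $Y\in\Omega^{(2)}$.

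We show that $Y$ is an interior point. Take real smooth functions $f_1,\dots,f_n$, compactly supported in the interior of $\Omega^{(1)}$, whose gradients at $X$ are linearly independent. The functions $g_i=Uf_i$ lie in the domain of every power of $H^{(2)}$. By elliptic regularity they are smooth up to the boundary and satisfy the boundary condition. By \eqref{rep}, the Gram matrix of the $\nabla g_i$ at $F(\gamma(t))$ equals that of the $\nabla f_i$ at $\gamma(t)$. Letting $t\to1$, we see that the $n$ vectors $\nabla g_i(Y)$ are linearly independent. At a boundary point they would be all tangent (Neumann case) or all normal (Dirichlet case), which is impossible as $n\ge2$.

Thus $\rho(\gamma(t))$ and $\rho(F(\gamma(t)))$ have a positive lower bound as $t\to1$. Lemma \ref{local}, with $p_1=\gamma(t)$ close to $X$, gives $X\in V_1$, a contradiction. So $V_1$ is the interior of $\Omega^{(1)}$, and by symmetry $V_2$ is the interior of $\Omega^{(2)}$.

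Each $\Omega^{(j)}$ is the metric completion of its interior, so $F$ extends to a distance preserving bijection which maps boundary onto boundary. It preserves shortest paths to the boundary, and hence has the form $(x,t)\mapsto(F(x),t)$ in boundary normal coordinates near any boundary point. A map of this form which is smooth for $t>0$ is smooth up to $t=0$. The same holds for $F^{-1}$, so $F$ is a Riemannian isometry of $\Omega^{(1)}$ onto $\Omega^{(2)}$. \qed

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{data}, Theorem \ref{rigid} applies with $\mathcal O$ the interior of $\Omega_1$. The resulting isometry is the identity on $\mathcal O$, and by continuity on $\Omega_1$. \qed

\begin{thebibliography}{99}

\bibitem{ABE} W. Arendt, M. Biegert and A. F. M. ter Elst, {\it Diffusion determines the manifold}, J. Reine Angew. Math. {\bf 667} (2012), 1--25.

\bibitem{Be87} M. I. Belishev, {\it An approach to multidimensional inverse problems for the wave equation}, Dokl. Akad. Nauk SSSR {\bf 297} (1987), 524--527.

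\bibitem{Be12} M. I. Belishev, {\it A unitary invariant of semi-bounded operator in reconstruction of manifolds}, arXiv:1208.3084.

\bibitem{BD13} M. I. Belishev and M. N. Demchenko, {\it Elements of noncommutative geometry in inverse problems on manifolds}, arXiv:1306.3040.

\bibitem{BK92} M. I. Belishev and Y. Kurylev, {\it To the reconstruction of a Riemannian manifold via its spectral data (BC-method)}, Comm. PDE {\bf 17} (1992), 767--804.

\bibitem{CDIP} M. Cristofol, Y. Dermenjian, H. Isozaki and O. Poisson, {\it Inverse scattering in an asymptotically flat multilayer domain}, arXiv:2606.26814.

\bibitem{Da92} E. B. Davies, {\it Heat kernel bounds, conservation of probability and the Feller property}, J. Anal. Math. {\bf 58} (1992), 99--119.

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, {\it Decay at infinity of caloric functions within characteristic hyperplanes}, Math. Res. Lett. {\bf 13} (2006), 441--453.

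\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, {\it Backward uniqueness for parabolic equations}, Arch. Ration. Mech. Anal. {\bf 169} (2003), 147--157.

\bibitem{FH82} R. Froese and I. Herbst, {\it Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. {\bf 87} (1982), 429--447.

\bibitem{HLOS} T. Helin, M. Lassas, L. Oksanen and T. Saksala, {\it Correlation based passive imaging with a white noise source}, J. Math. Pures Appl. {\bf 116} (2018), 132--160; arXiv:1609.08022.

\bibitem{HL26} S. Honda and J. Lu, {\it Gel'fand's inverse problem under Ricci curvature bounds}, arXiv:2602.14527.

\bibitem{IKL} H. Isozaki, Y. Kurylev and M. Lassas, {\it Forward and inverse scattering on manifolds with asymptotically cylindrical ends}, J. Funct. Anal. {\bf 258} (2010), 2060--2118; arXiv:0905.1571.

\bibitem{IL20} H. Isozaki and M. Lassas, {\it Inverse scattering on non-compact manifolds with general metric}, arXiv:2004.06431.

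\bibitem{KKL01} A. Katchalov, Y. Kurylev and M. Lassas, {\it Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

\bibitem{LLS} M. Lassas, T. Liimatainen and M. Salo, {\it The Poisson embedding approach to the Calder\'on problem}, Math. Ann. {\bf 377} (2020), 19--67.

\bibitem{LTU} M. Lassas, M. Taylor and G. Uhlmann, {\it The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary}, Comm. Anal. Geom. {\bf 11} (2003), 207--221.

\bibitem{LL23} C. Laurent and M. L\'eautaud, {\it Lectures on unique continuation for waves}, arXiv:2307.02155.

\bibitem{Ta95} D. Tataru, {\it Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. PDE {\bf 20} (1995), 855--884.

\bibitem{Va67} S. R. S. Varadhan, {\it On the behavior of the fundamental solution of the heat equation with variable coefficients}, Comm. Pure Appl. Math. {\bf 20} (1967), 431--455.

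\bibitem{Yl26} L. Ylinen, {\it Uniqueness and nonuniqueness in the disjoint data inverse problem: a sharp spectral threshold}, arXiv:2610.00871.

\end{thebibliography}

\end{document}
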